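# Minimax detection of a sparse change in mean with correlated coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a change in at most $s$ coordinates of the mean of $n$ independent Gaussian vectors in $\mathbb R^p$ with covariance matrix $\Sigma$. For $\Sigma=I+vv^\top$, we find the minimax rate explicitly for all $v,n,p,s$. This completes the partial results of Kotekal and Gao on rank-one correlation and of Liu, Gao and Samworth on equicorrelation. For unknown correlation matrices with Frobenius norm at most $\rho$ and operator norm at most $\kappa$, we show that the squared rate is $s\log(1+\rho\sqrt L/s)+\min(\kappa,s)L$, where $L=\log\log(8n)$. If $n$ exceeds a constant and $p\le e^n$, the latter rate is attained by a test that uses no information on $s$ or $\Sigma$.

**Keywords:** change-point detection, correlated noise, factor model, minimax testing, sparsity.

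## 1. Introduction

Suppose that we observe
$$X_t=\theta_t+\varepsilon_t,\qquad t=1,\dots,n,$$
where $n\ge2$, $\theta_t\in\mathbb R^p$, and the $\varepsilon_t$ are independent $\mathcal N(0,\Sigma)$ vectors. The null hypothesis is $H_0:\theta_1=\dots=\theta_n$. Under the alternative $H_1(s,r)$, there is a $t_0<n$ such that $\theta_t=\theta_1$ for $t\le t_0$, $\theta_t=\theta_n$ for $t>t_0$, and
$$\|\theta_1-\theta_n\|_0\le s,\qquad \frac{t_0(n-t_0)}{n}\|\theta_1-\theta_n\|^2\ge r^2 .$$
Here $1\le s\le p$. The risk of a possibly randomized test over a set $\mathcal M$ of covariance matrices is the sum of its maximal type I and type II error probabilities. For $\eta\in(0,1)$, the minimax rate $r_\eta(s,\mathcal M)$ is the infimum of all $r$ for which some test has risk at most $\eta$. We write $r_\eta(s,\Sigma)$ when $\mathcal M=\{\Sigma\}$. The case $n=2$ amounts to detecting a sparse mean from one Gaussian vector.

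Set $L=\log\log(8n)$, so that $L>1$. For $\Sigma=I$, Liu, Gao and Samworth [7] proved that the squared rate is of order
$$\phi(s):=s\log\big(1+\sqrt{pL}/s\big)+L,$$
extending the result of Collier, Comminges and Tsybakov [2] for $n=2$. For general $\Sigma$ and $s=p$, they obtained the squared rate $\|\Sigma\|_F\sqrt L+\|\Sigma\|_{op}L$. Their proof diagonalizes $\Sigma$, which destroys sparsity, and they left the case $s<p$ open. The exception is the equicorrelation matrix, which they treated for $s\le(pL)^{1/5}$. Their test for unknown $\Sigma$ is designed for $s=p$. It needs $p\lesssim n$ together with a condition on the spectrum, or else $p^2\lesssim n$.

More is known for $n=2$. Kotekal and Gao [6] found the rate under equicorrelation for all $s$. They also considered rank-one correlation with arbitrary loadings, for which they obtained a partial characterization. Wang, Yang and Tsybakov [11] showed that the squared rate over all correlation matrices with $\|\Sigma\|_F\le\rho$ is of order $s\log(1+\rho/s)$. Their upper bound uses second moments, which do not give the correct dependence on $L$ when about $\log n$ locations are scanned. Hall and Jin [5] studied asymptotic detection boundaries for random supports under decaying correlations. Asymptotically calibrated change-point tests aimed at both sparse and dense changes are given in [10, 12].

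We determine the rate for every one-factor matrix $\Sigma=I+vv^\top$ and every $n$, which settles the rank-one problem of [6]. As a corollary, we remove the restrictions of [7] under equicorrelation. We then find the rate over correlation matrices of arbitrary structure with given bounds on two norms, and we show that these bounds need not be known. Outside the one-factor family, our optimality statements concern classes of matrices. We do not give a formula for each fixed $\Sigma$.

Section 2 treats the one-factor model. Section 3 deals with arbitrary correlations under norm constraints, and Section 4 with adaptation. The proofs are in Section 5.

**Notation.** We write $[p]=\{1,\dots,p\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_0$ counts non-zero entries. For $S\subseteq[p]$, $x_S$ and $\Sigma_{SS}$ are the corresponding subvector and submatrix. The letter $Z$ denotes a standard Gaussian variable or vector. The symbols $\lesssim,\asymp$ hide absolute constants, and $\lesssim_\eta,\asymp_\eta$ hide constants depending only on $\eta$. The absolute constants $C_0,C_1$ are those of Lemma 1 and Proposition 1.

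## 2. Testing when the noise has one factor

Let $K=\lfloor\log_2n\rfloor$, so that $e^L/3.5\le K\le2e^L$. Following [7], define
$$Y_t=\frac1{\sqrt{2t}}\sum_{j=1}^t(X_j-X_{n+1-j}),\qquad t\in\mathcal T:=\{1,2,4,\dots,2^{K-1}\}.$$
Each $Y_t$ has covariance $\Sigma$ and is centered under $H_0$. Under $H_1(s,r)$, the largest $t\in\mathcal T$ with $t\le t_0\wedge(n-t_0)$ satisfies
$$\|\mathbf EY_t\|_0\le s,\qquad\|\mathbf EY_t\|^2\ge r^2/4. \tag{1}$$
We use the soft-thresholded statistic
$$T_\tau(y)=\sum_{i=1}^pg_\tau(y_i),\qquad g_\tau(x)=(|x|-\tau)_+^2,$$
and, for $u\ge1$, the quantities
$$\psi_u(s,\rho,\kappa)=s\log\Big(1+\frac{\rho\sqrt u}s\Big)+(\kappa\wedge s)u,\qquad
\tau_u^2(s,\rho,\kappa)=4\log\Big(1+\frac{\rho\sqrt u}s\Big)+2u\,\mathbb 1\{\kappa>s\}.$$
Note that $\phi(s)=\psi_L(s,\sqrt p,1)$ and $\psi_u\le(1\vee u/L)\psi_L$.

Let $\Sigma=I+vv^\top$ with known $v\neq0$. After permuting the coordinates and changing their signs, we may assume $v_1\ge\dots\ge v_p\ge0$. For $a\ge0$ and $\lambda>0$, set
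$$h(a,\lambda)=\min\{a,\ (a\lambda)^{2/3},\ \lambda\},\qquad
d(a,\lambda)=\begin{cases}\lambda^2a^{-2}e^{-a}&\text{if }a\ge\lambda\vee\sqrt\lambda,\\ \lambda&\text{otherwise.}\end{cases}$$
Let $\zeta$ be the infimum of all $z>0$ such that, for some $\lambda>0$,
$$\sum_{i>s}h(zv_i^2,\lambda)\ \ge\ L+4\sum_{i\le s}d(zv_i^2,\lambda), \tag{2}$$
with $\inf\emptyset=\infty$. We have $\zeta>0$ because $h(a,\lambda)\le a$. Since $h$ is non-decreasing and $d$ is non-increasing in $a$, every $z>\zeta$ satisfies (2) for some $\lambda$.

Given $(z,\lambda)$, we abbreviate
$$a_i=zv_i^2,\quad h_i=h(a_i,\lambda),\quad d_i=d(a_i,\lambda),\quad G=\sum_{i>s}h_i,\quad D=\sum_{i\le s}d_i,$$
and $\mathcal L=\{i:a_i\ge\lambda\vee\sqrt\lambda\}=\{i:h_i=\lambda\}$.

We now define the test. If $\zeta<\infty$, take $z=2\zeta$ and a $\lambda$ satisfying (2), and let $f(y)=\sum_if_i(y_i)$, where
$$f_i(x)=\begin{cases}\dfrac\lambda{a_i}\,g_{\sqrt{2a_i}}(x)&\text{if }i\in\mathcal L,\\[2mm] \dfrac{h_i^2}{a_i\lambda}\,x^2+\dfrac{h_i}{\sqrt{a_i}}\,x&\text{if }i\notin\mathcal L,\ i>s,\ a_i>0,\\[2mm] 0&\text{otherwise.}\end{cases}$$
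Put $\bar v=v/\|v\|$. As in [6], we decorrelate by setting $\tilde Y_t=Y_t-(\bar v^\top Y_t)\bar v+\xi\bar v$, with an independent $\xi\sim\mathcal N(0,1)$. Let $u=L+\log(20/\eta)$ and $\tau=\tau_u(s,\sqrt p,1)$. The test $\Psi_1$ rejects $H_0$ if one of the following holds for some $t\in\mathcal T$:

- **(a)** $T_\tau(\tilde Y_t)>\mathbf ET_\tau(Z)+C_1\psi_u(s,\sqrt p,1)$;
- **(b)** $(\bar v^\top Y_t)^2>2u(1+\|v\|^2)$;
- **(c)** $\zeta<\infty$ and $f(\tilde Y_t)\vee f(-\tilde Y_t)>\mathbf Ef(Z)+C_0(\sqrt{6Gu}+u)$.

**Theorem 1.** *For all $\eta\in(0,1)$, $n\ge2$, $1\le s\le p$ and $v$ as above,*
$$r_\eta^2(s,I+vv^\top)\ \asymp_\eta\ \phi(s)+(L\wedge\zeta)\sum_{i\le s}v_i^2 .$$
*The upper bound is attained by $\Psi_1$.*

The quantity $L\wedge\zeta$ is, up to constants, the largest squared shift of the factor that an $s$-sparse signal can imitate without being detected. The parameter $\lambda$ is the price of one non-zero coordinate. The three terms of $h$ correspond to leaving a loading unmatched, matching it on average by a rare larger entry, and matching it exactly.

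**Remark 1.** The middle term of $h$ affects the rate. Let $1\le m\le s\le p/10$, let $m$ loadings be sufficiently large, and let the others equal $1$. Then (2) gives $\zeta\asymp L/p+(s-m)\sqrt L/p^{3/2}$. Thus the rate has an elbow where the number $s-m$ of spare non-zero entries reaches $\sqrt{pL}$.

For equal loadings, one formula covers all sparsity levels.

**Corollary 1.** *Let $\Sigma=(1-\gamma)I+\gamma\mathbf 1\mathbf 1^\top$ with $\gamma\in(0,1)$. With the convention $\phi(0)/0=\infty$,*
$$r_\eta^2(s,\Sigma)\ \asymp_\eta\ (1-\gamma)\phi(s)+s\min\Big\{\gamma L,\ (1-\gamma)\frac{\phi(p-s)}{p-s}\Big\}.$$

For $n=2$, this recovers the rate in [6]. For general $n$, it shows that the rate $(1-\gamma)\phi(s)$, proved in [7] for $s\le(pL)^{1/5}$, holds for all $s\le p/2$, and it gives the transition to $s=p$.

## 3. Testing when only norms of $\Sigma$ are known

Let $\mathcal M(\rho,\kappa)$ be the set of correlation matrices with $\|\Sigma\|_F\le\rho$ and $\|\Sigma\|_{op}\le\kappa$. We assume that
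$$(\kappa-1)^2\le\rho^2-p\le p(\kappa-1). \tag{3}$$
There is no loss of generality in this. Every correlation matrix satisfies $\|\Sigma\|_F^2-p=\|\Sigma-I\|_F^2\ge(\|\Sigma\|_{op}-1)^2$ and $\|\Sigma\|_F^2\le p\|\Sigma\|_{op}$. Hence (3) holds once $\rho$ and $\kappa$ are replaced by the maximal values of the two norms on the class.

Let $u=L+\log(20/\eta)$ and $\tau=\tau_u(s,\rho,\kappa)$, and define
$$\Psi_2=\mathbb 1\Big\{\max_{t\in\mathcal T}T_\tau(Y_t)>\mathbf ET_\tau(Z)+C_1\psi_u(s,\rho,\kappa)\Big\}.$$

**Theorem 2.** *For all $\eta\in(0,1)$, $n\ge2$, $1\le s\le p$ and $(\rho,\kappa)$ satisfying (3),*
$$r_\eta^2(s,\mathcal M(\rho,\kappa))\ \asymp_\eta\ s\log\Big(1+\frac{\rho\sqrt L}s\Big)+(\kappa\wedge s)L .$$
*The upper bound is attained by $\Psi_2$. The lower bound holds already for one known matrix in the class.*

For bounded $n$, the first term dominates and we recover the rate of [11]. For large $n$, the Frobenius norm alone no longer determines the rate. The operator norm also enters, capped at the sparsity.

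## 4. Testing when $\Sigma$ and $s$ are unknown

We now calibrate $T_\tau$ by ranks, as in a Monte Carlo test [3], with differences of observations in place of simulated data. Let $n\ge8$, $M=\lfloor n/4\rfloor$, and
$$W_j=(X_{M+2j}-X_{M+2j-1})/\sqrt2,\qquad j\in[M].$$
For $t\in\mathcal T$ with $t\le M$, let $A_t$ be the third largest of $\|Y_t\|_\infty,\|W_1\|_\infty,\dots,\|W_M\|_\infty$. Consider the grid
$$\mathcal G_t=\{0\}\cup\{2^\ell:\ \ell\in\mathbb Z,\ n^{-2}A_t\le2^\ell\le n^2A_t\},$$
which has at most $J=4\log_2n+2$ elements. A dyadic grid is used in a similar way in [11] to handle a data-dependent scale. Set
$$R_{t,\tau}=1+\#\{j:T_\tau(W_j)\ge T_\tau(Y_t)\},\qquad q=\frac{\eta(M+1)}{2KJ}.$$
The test $\Psi_3$ rejects $H_0$ if $R_{t,\tau}\le q$ for some such $t$ and some $\tau\in\mathcal G_t$.

**Theorem 3.** *Let $\eta\in(0,1)$.*

*(i) For every covariance matrix $\Sigma$, the type I error of $\Psi_3$ is at most $\eta/2$.*

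*(ii) There exist $n_\eta,C_\eta$ depending only on $\eta$ with the following property. Let $n\ge n_\eta\vee\log p$, let $\Sigma\ne0$ be arbitrary, and put $\sigma^2=\max_i\Sigma_{ii}$. For every $s$, the type II error of $\Psi_3$ under $H_1(s,r)$ is at most $\eta/2$ whenever*
$$r^2\ge C_\eta\Big[\sigma^2s\log\Big(1+\frac{\|\Sigma\|_F\sqrt L}{\sigma^2s}\Big)+\big(\|\Sigma\|_{op}\wedge\sigma^2s\big)L\Big].$$

In this range of $n$, the test is therefore rate optimal on all the classes of Theorem 2 simultaneously. The expression in brackets never exceeds $\|\Sigma\|_F\sqrt L+\|\Sigma\|_{op}L$. Hence $\Psi_3$ also attains the dense rate of [7] for each individual $\Sigma$, with no spectral condition and with $p\le e^n$ in place of $p\lesssim n$.

## 5. Proofs

### 5.1. Convex statistics of correlated Gaussian variables

In this subsection, $\varepsilon\sim\mathcal N(0,\Sigma)$. We use the Gaussian Poincaré inequality $\mathbf{Var}\,F(Z)\le\mathbf E\|\nabla F(Z)\|^2$ and the Maurey–Pisier inequality [8]: for locally Lipschitz $F$ and $u\ge1$,
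$$\big(\mathbf E|F(Z)-\mathbf EF(Z)|^u\big)^{1/u}\lesssim\sqrt u\,\big(\mathbf E\|\nabla F(Z)\|^u\big)^{1/u}. \tag{4}$$
The idea of iterating (4) is taken from Adamczak and Wolff [1].

**Lemma 1.** *Let $f(y)=\sum_if_i(y_i)$, where each $f_i$ is convex with a $2$-Lipschitz derivative. Put $V=\mathbf E[\nabla f(\varepsilon)^\top\Sigma\nabla f(\varepsilon)]$.*

*(i) For $u\ge1$, with probability at least $1-e^{-u}$,*
$$f(\varepsilon)-\mathbf Ef(\varepsilon)\le C_0\min\big\{\sqrt{Vu}+\|\Sigma\|_{op}u,\ \sqrt Ve^{u/2}\big\}.$$

*(ii) If $\mu$ has support $S$ and $B=\mathbf E[f(\mu+\varepsilon)-f(\varepsilon)-\mu^\top\nabla f(\varepsilon)]$, then*
$$\mathbf{Var}\,f(\mu+\varepsilon)\le2V+8\|\Sigma_{SS}\|_{op}B.$$

*Proof.* (i) Let $F(x)=f(\Sigma^{1/2}x)$. The function $\|\nabla F\|$ is $2\|\Sigma\|_{op}$-Lipschitz and has mean at most $\sqrt V$. Apply (4) to $F$ and then to $\|\nabla F\|$. This bounds the $L_u$-norm of $F-\mathbf EF$ by a constant times $\sqrt{Vu}+\|\Sigma\|_{op}u$, and Markov's inequality gives the first bound. The second follows from the Poincaré and Chebyshev inequalities.

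(ii) A convex function with a $2$-Lipschitz gradient satisfies
$$\|\nabla f(x)-\nabla f(y)\|^2\le4\big(f(x)-f(y)-(x-y)^\top\nabla f(y)\big).$$
The vector $\nabla f(\mu+\varepsilon)-\nabla f(\varepsilon)$ is thus supported on $S$ and has mean squared norm at most $4B$. The claim follows from the Poincaré inequality. ∎

The first bound of the next lemma is a soft-thresholding counterpart of the Frobenius-norm variance bounds in [11].

**Lemma 2.** *Assume $\max_i\Sigma_{ii}\le1$ and let $\tau\ge0$. For $f=T_\tau$, we have $V\le4\|\Sigma\|_F^2e^{-\tau^2/2}$. Moreover, for all $x\in\mathbb R$,*
$$\mathbf Eg_\tau(x+\varepsilon_i)-\mathbf Eg_\tau(\varepsilon_i)\ge(x^2/2-2\tau^2)_+ .$$

*Proof.* We have $\mathbf Eg_\tau'(\varepsilon_i)^2\le4\Sigma_{ii}\mathbf E(|Z|-\tau)_+^2\le4\Sigma_{ii}e^{-\tau^2/2}$, and $g_\tau'(\varepsilon_i)$ is centered because $g_\tau'$ is odd. By Gebelein's inequality [4], the absolute correlation of functions of two jointly Gaussian variables is at most that of the variables themselves. Hence $|\mathbf E[g_\tau'(\varepsilon_i)g_\tau'(\varepsilon_j)]|\le4|\Sigma_{ij}|e^{-\tau^2/2}$, which gives the bound on $V$.

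The difference of expectations is non-negative, since it is an even convex function of $x$ vanishing at $0$. The function $y\mapsto y^2-g_\tau(y)$ is $2\tau$-Lipschitz, so the difference is also at least $x^2-2\tau|x|\ge x^2/2-2\tau^2$. ∎

**Proposition 1.** *Assume $\max_i\Sigma_{ii}\le1$, $\|\Sigma\|_F\le\rho$, $\|\Sigma\|_{op}\le\kappa$ and $u\ge1$. Write $\psi=\psi_u(s,\rho,\kappa)$ and $\tau_*=\tau_u(s,\rho,\kappa)$. Let $\tau\in[\tau_*,2\tau_*]$, or let $\tau=0$ if $\tau_*<1$. Put $x_*=\mathbf ET_\tau(\varepsilon)+C_1\psi$ with $C_1=5C_0$.*

*(i) $\mathbf P(T_\tau(\varepsilon)>x_*)\le e^{-u}$.*

*(ii) Assume that $\|\mu\|_0\le s$ or $\kappa\le1$. If $\|\mu_I\|^2\ge A\psi$ for a set $I$ with $|I|\le s$, and $A$ exceeds an absolute constant, then $\mathbf P(T_\tau(\mu+\varepsilon)\le x_*)\lesssim1/A$.*

*Proof.* Let $y=\rho\sqrt u/s$. If $\tau\ge\tau_*$, Lemma 2 gives $\sqrt{Vu}\le2sy/(1+y)\le2\psi$. If also $\kappa>s$, it gives $\sqrt Ve^{u/2}\le2\psi$. If $\tau=0$ and $\tau_*<1$, then $\kappa\le s$ and $y<1$, so $\sqrt{Vu}\le2sy\le4\psi$. Since $\kappa u\le\psi$ when $\kappa\le s$, part (i) follows from Lemma 1(i).

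For (ii), let $\Delta=\mathbf ET_\tau(\mu+\varepsilon)-\mathbf ET_\tau(\varepsilon)$. This equals $B$, since $\mathbf E\nabla T_\tau(\varepsilon)=0$. As $s\tau^2\le16\psi$, Lemma 2 yields $\Delta\ge A\psi/2-32\psi\ge A\psi/4\ge2C_1\psi$ for large $A$. Under either assumption, the support $S$ of $\mu$ satisfies $\|\Sigma_{SS}\|_{op}\le\kappa\wedge s\le\psi$. By Lemma 1(ii) and Chebyshev's inequality, the probability is at most $4(32\psi^2+8\psi\Delta)/\Delta^2\lesssim1/A$. ∎

### 5.2. A tool for the lower bounds

The prior on $t_0$ in the next lemma comes from [7]. We denote by $\Sigma^+$ the pseudo-inverse of $\Sigma$.

**Lemma 3.** *Let $\beta$ be a random vector in the range of $\Sigma$, with $\|\beta\|_0\le s$ and $\|\beta\|^2\ge2r^2$ almost surely. Let $\beta'$ be an independent copy. If $\mathbf E\exp(\beta^\top\Sigma^+\beta')\le4e^L$, then $r_\eta(s,\Sigma)\gtrsim_\eta r$.*

*Proof.* Draw $t_0$ uniformly from $\mathcal T$, independently of $\beta$, and set $\theta_t=t_0^{-1/2}\beta\,\mathbb 1\{t\le t_0\}$. This prior is supported on $H_1(s,r)$. The $\chi^2$-divergence of the resulting mixture from the law with zero mean satisfies
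$$1+\chi^2=\mathbf E\exp(\nu\,\beta^\top\Sigma^+\beta'),\qquad \nu=\frac{t_0\wedge t_0'}{\sqrt{t_0t_0'}}\le1 .$$
We have $e^{\nu x}\le1+\nu e^x$ and $\mathbf E\nu\le K^{-1}\sum_{j\in\mathbb Z}2^{-|j|/2}\le6/K$. Therefore $\chi^2\le24e^L/K\le84$. The sum of the two error probabilities of any test is at least $1/(2(1+\chi^2))$, see [9, Section 2.4]. So every test has risk at least $1/170$ at separation $r$.

Suppose that some test has risk at most $\eta$ at separation $r/\sqrt m$, and let $\alpha$ be its maximal type I error. Generate $m-1$ independent samples of pure noise. Mix them with the data by an orthogonal $m\times m$ matrix whose first column has entries $m^{-1/2}$. This gives $m$ independent samples with means $\theta_t/\sqrt m$ and covariance $\Sigma$. Apply the test to each of them, and reject if the fraction of rejections exceeds $\alpha+(1-\eta)/2$. By Hoeffding's inequality, the risk at separation $r$ is at most $2e^{-m(1-\eta)^2/2}$. This is a contradiction for a sufficiently large $m=m(\eta)$. ∎

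### 5.3. Proof of Theorem 2

*Upper bound.* Since $\Sigma$ has unit diagonal, $\mathbf ET_\tau(\varepsilon)=\mathbf ET_\tau(Z)$. By Proposition 1(i), the type I error of $\Psi_2$ is at most $Ke^{-u}\le\eta/2$. The bound on the type II error follows from (1), Proposition 1(ii) and $\psi_u\lesssim_\eta\psi_L$.

*Lower bound.* We use the block-diagonal reduction of [11]. Let $\Sigma$ consist of $N$ all-ones blocks of size $b$, completed by an identity block. Then $\|\Sigma\|_{op}=b$ and $\|\Sigma\|_F^2=p+Nb(b-1)$. Given $\tilde\beta\in\mathbb R^N$, let $\beta$ equal $\tilde\beta_j$ on block $j$ and zero elsewhere. Then $\beta^\top\Sigma^+\beta'=\tilde\beta^\top\tilde\beta'$.

First take $N=1$, $b=1\vee(\lfloor\kappa\wedge s\rfloor-1)$ and $\tilde\beta=\sqrt L$. By (3), $\Sigma\in\mathcal M(\rho,\kappa)$. Since $b\ge(\kappa\wedge s)/3$, Lemma 3 gives the term $(\kappa\wedge s)L$.

Next take $b=\lfloor\rho^2/p\rfloor\wedge s$, $N=\lfloor p/b\rfloor$ and $k=\lfloor s/b\rfloor$. Then $b\le\kappa$ and $\|\Sigma\|_F^2\le pb\le\rho^2$. Fix $k$ disjoint subsets of $[N]$ of size $\lfloor N/k\rfloor\ge N/(2k)$. In each subset, choose one coordinate of $\tilde\beta$ uniformly and give it the value $\pm\sqrt{\log(1+y)}$ with a random sign, where $y=\sqrt{NL}/k$. Set the other coordinates to zero. Since $\cosh\log(1+y)\le1+y^2/2$,
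$$\mathbf Ee^{\tilde\beta^\top\tilde\beta'}\le(1+ky^2/N)^k\le e^L .$$
Moreover, $\|\beta\|_0\le s$, $\|\beta\|^2\ge(s/2)\log(1+y)$ and $y\ge\sqrt{pbL/2}/s$.

If $b=\lfloor\rho^2/p\rfloor$, then $y\ge\rho\sqrt L/(2s)$. If $b=s$, then $y^2\ge pL/(2s)$. As (3) implies $\rho^2\le2p^2$, in this case $1+\rho\sqrt L/s\le1+3y^2\le(1+y)^3$. In both cases, Lemma 3 gives the term $s\log(1+\rho\sqrt L/s)$. We choose whichever of the two matrices gives the larger term. ∎

### 5.4. Proofs for Section 2

Put $w=\sum_{i\le s}v_i^2$.

#### 5.4.1. Upper bound of Theorem 1

Under $H_0$, the vector $\tilde Y_t$ is standard Gaussian. The functions $f_i$ satisfy the assumptions of Lemma 1, because $\lambda\le a_i$ on $\mathcal L$ and $h_i^2\le a_i\lambda$.

For $i\in\mathcal L$, Lemma 2 gives $\mathbf Ef_i'(Z)^2\le4d_i\le4h_i$. For the quadratic $f_i$, the inequalities $h_i^3\le(a_i\lambda)^2$ and $h_i\le a_i$ give
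$$\mathbf Ef_i'(Z)^2=\frac{4h_i^4}{(a_i\lambda)^2}+\frac{h_i^2}{a_i}\le5h_i .$$
Thus $V\le5G+4D\le6G$ by (2). By Proposition 1(i), the Gaussian tail bound and Lemma 1(i), the type I error is at most $5Ke^{-u}\le\eta/2$.

Under the alternative, take $t$ as in (1). Let $\beta=\mathbf EY_t$ have support $S$, and write $\beta=xv+\mu$ with $\mu\perp v$. Then
$$\tilde Y_t\sim\mathcal N(\mu,I),\qquad\bar v^\top Y_t\sim\mathcal N(x\|v\|,1+\|v\|^2).$$
Assume $\|\beta\|^2\ge8A(\phi(s)+(L\wedge\zeta)w)$, where $A\ge256$ is a large constant depending on $\eta$. We have $\|\beta\|^2\le2\|\mu_S\|^2+2x^2w$. If $\|\mu_S\|^2\ge2A\phi(s)$, then (a) holds with probability at least $1-\eta/2$ by Proposition 1(ii). Otherwise,
$$x^2\ge2A\big(L/w+(L\wedge\zeta)\big).$$
If $\zeta\ge L$, this implies $x^2\|v\|^2\ge2AL(1+\|v\|^2)$, and (b) holds with probability at least $1-\eta/2$.

It remains to treat $\zeta<L$, in which case $x^2\ge Az$ for $z=2\zeta$. For $i\notin S$, we have $\mu_i=-xv_i$. Replacing $\tilde Y_t$ by $-\tilde Y_t$ if necessary, we may therefore assume that $\mu_i\ge\sqrt{Aa_i}$ for all $i\notin S$. Define
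$$\Delta_i=\mathbf Ef_i(\mu_i+Z)-\mathbf Ef_i(Z),\qquad B_i=\Delta_i-\mu_i\mathbf Ef_i'(Z)\ge0,\qquad\Gamma_i=\Delta_i-B_i/2 .$$

- If $i\in\mathcal L$, then $\Gamma_i=\Delta_i/2\ge0$. If in addition $i\notin S$, Lemma 2 gives $\Gamma_i\ge\lambda(A/4-2)\ge2\sqrt A\lambda$.
- If $f_i$ is quadratic, put $y_i=h_i\mu_i/\sqrt{a_i}$. Then $\Gamma_i=y_i^2/(2\lambda)+y_i\ge-\lambda/2$. If in addition $i\notin S$, then $\Gamma_i\ge y_i\ge\sqrt Ah_i$.

Let $m=|S\setminus[s]|$. At least $m$ indices of $[s]$ lie outside $S$, and at most $D/\lambda$ indices of $[s]$ lie outside $\mathcal L$. Using $h_i\le\lambda$ and $D\le G/4$, we obtain
$$\sum_i\Gamma_i\ \ge\ 2\sqrt A(m\lambda-D)+\sqrt A(G-m\lambda)-m\lambda/2\ \ge\ \sqrt A\,G/2 .$$
Hence $\Delta=\sum_i\Delta_i$ and $B=\sum_iB_i$ satisfy $\Delta\ge B/2+\sqrt AG/2$.

Since $u\lesssim_\eta L\le G$, we have $C_0(\sqrt{6Gu}+u)\le\Delta/2$ for large $A$. By Lemma 1(ii), the probability that (c) fails is at most $4(12G+16\Delta)/\Delta^2\lesssim A^{-1/2}$. This is at most $\eta/2$ for large $A$. ∎

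#### 5.4.2. Lower bound of Theorem 1

Data with covariance $I+vv^\top$ can be simulated from data with covariance $I$. Theorem 2 with $(\rho,\kappa)=(\sqrt p,1)$ therefore gives the term $\phi(s)$.

For the second term, fix $z=(L\wedge\zeta)/2$, so that (2) fails for every $\lambda$. Let $\delta\in(0,1)$ be a small absolute constant, and let $b_i$ be independent Bernoulli variables with parameters $\pi_i$ chosen below. Set
$$\beta_i=\delta\sqrt{a_i}\,b_i/\pi_i,\qquad\mu_i=\beta_i/\delta-\sqrt{a_i},$$
with $\beta_i=0$ when $\pi_i=0$. Then $\beta=\delta(\sqrt z\,v+\mu)$.

The map $(x,y)\mapsto xv+y$ sends $\mathcal N(\delta(\sqrt z,\mu),I_{p+1})$ to $\mathcal N(\beta,\Sigma)$, and $\mathcal N(0,I_{p+1})$ to $\mathcal N(0,\Sigma)$. The data processing inequality for the $\chi^2$-divergence gives
$$\log\mathbf Ee^{\beta^\top\Sigma^{-1}\beta'}\le\delta^2z+\sum_ic_i,\qquad c_i:=\log\mathbf Ee^{\delta^2\mu_i\mu_i'} . \tag{5}$$
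If $\pi_i=0$, then $c_i=\delta^2a_i$. Otherwise $\mu_i$ is centered with variance $a_i(1-\pi_i)/\pi_i$. The inequality $e^y\le1+y+y^2e^{|y|}$ then gives
$$c_i\le\delta^4(a_i/\pi_i)^2e^{\delta^2a_i/\pi_i^2},\qquad\text{and}\qquad c_i\le4\delta^4a_i^2(1-\pi_i)^2e^{a_i}\ \text{ if }\pi_i\ge\tfrac12 . \tag{6}$$

It suffices to choose the $\pi_i$ so that $\sum_ic_i\le L/2$ and the event
$$\mathcal E=\{\|\beta\|_0\le s,\ \|\beta\|^2\ge\delta^2zw/2\}$$
has probability at least $1/2$. Indeed, conditioning the prior on $\mathcal E$ multiplies the expectation in (5) by at most $4$. Lemma 3 then yields $r_\eta^2\gtrsim_\eta zw$.

If $\sum_{i>s}a_i\le92L$, the choice $\pi_i=\mathbb 1\{i\le s\}$ works. Assume from now on that $\sum_{i>s}a_i>92L$.

*Choice of the $\pi_i$.* As $\lambda$ runs from $0$ to $\infty$, the sum $G$ increases continuously from $0$ to $\sum_{i>s}a_i$. Fix $\lambda$ with $G=2L$. Since (2) fails, $D>L/4$. For $i\le s$, put $q_i=d_i/\lambda\le1$. We distinguish two cases.

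*Case I: $\max_{i\le s}q_i\le2^{-11}$.* Set $\omega=1$. In this case $[s]\subseteq\mathcal L$.

*Case II: $q_j>2^{-11}$ for some $j\le s$.* Set $\omega=2^{-11}$. The definition of $d$ gives $a_j\le46(\lambda\vee\sqrt\lambda)$, and by monotonicity the same bound holds for all $a_i$ with $i>s$. If $\lambda\ge1$, then $h_i=a_i\wedge\lambda\ge a_i/46$ for $i>s$, so $\sum_{i>s}a_i\le92L$, which is excluded. Hence $\lambda<1$, and $a_i\le46\sqrt\lambda$ for $i>s$.

In both cases, define
$$1-\pi_i=\frac{64\,\omega L}{D}\,q_i\quad(i\le s),\qquad\qquad\pi_i=\frac{\omega h_i}\lambda\,\mathbb 1\{h_i<a_i\}\quad(i>s).$$
For $i\le s$, we have $1-\pi_i\le2^8\omega q_i\le1/8$.

*The event $\mathcal E$.* Let $N_-=\sum_{i\le s}(1-b_i)$ and $N_+=\sum_{i>s}b_i$, so that $\|\beta\|_0\le s-N_-+N_+$. We have $\mathbf EN_-=64\omega L/\lambda$ and $\mathbf EN_+\le\mathbf EN_-/32$. If $\mathbf EN_-\le8$, then $\mathbf P(N_+\ge1)\le1/4$. If $\mathbf EN_->8$, Chebyshev's inequality gives
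$$\mathbf P(N_+>N_-)\le\frac{33/32}{(31/32)^2\,\mathbf EN_-}\le\frac14 .$$
Also, by Markov's inequality, $\sum_{i\le s}a_i(1-b_i)\le zw/2$ with probability at least $3/4$. Therefore $\mathbf P(\mathcal E)\ge1/2$.

*The sum of the $c_i$.* Let $i\le s$. If $i\in\mathcal L$, then $q_ia_i^2e^{a_i}=\lambda$. If $i\notin\mathcal L$, we are in Case II and $a_i<\sqrt\lambda<1$, so $q_ia_i^2e^{a_i}\le e\lambda$. By (6), $c_i\lesssim\delta^4\lambda(1-\pi_i)$, and thus $\sum_{i\le s}c_i\lesssim\delta^4L$.

Now let $i>s$, and take $\delta^2\le2^{-22}/46$.

- If $h_i=a_i$, then $c_i=\delta^2h_i$.
- If $h_i=(a_i\lambda)^{2/3}<a_i$, then $a_i>\lambda^2$. We have $(a_i/\pi_i)^2=\omega^{-2}h_i$ and $a_i/\pi_i^2=\omega^{-2}(\lambda^2/a_i)^{1/3}\le\omega^{-2}$. So $c_i\lesssim\delta^4h_i$ by (6).
- If $h_i=\lambda<a_i$, then $\pi_i=\omega$. In Case I, $c_i=0$. In Case II, $a_i\le46\sqrt\lambda\le46$, and (6) gives $c_i\lesssim\delta^4h_i$.

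Consequently $\sum_ic_i\lesssim\delta^2L$, which is at most $L/2$ for a sufficiently small absolute constant $\delta$. ∎

#### 5.4.3. Proof of Corollary 1

We have $\Sigma=(1-\gamma)(I+vv^\top)$ with $v_i^2=\gamma/(1-\gamma)$. By Theorem 1, the squared rate is of order
$$(1-\gamma)\phi(s)+s\min\{\gamma L,(1-\gamma)a_*\},\qquad a_*=\zeta v_1^2 .$$
For $s=p$, we have $a_*=\infty$. Otherwise, let $k=p-s$ and $y=\sqrt{pL}/k$. Condition (2) reads $k\,h(a,\lambda)\ge L+4s\,d(a,\lambda)$ with $a=zv_1^2$.

Take $a=8\phi(k)/k$ and $\lambda=2L/k$. Then $a\ge\lambda$, $a\ge4(y\wedge1)$ and $e^a\ge(1+y)^8$. Together with $y^2\ge L/k$, these bounds give $a\ge\sqrt\lambda$ and $a^2e^a\ge16y^2$. Thus $kh=2L$ and $4sd\le L$, so $a_*\le8\phi(k)/k$. If $k\ge s$, this completes the proof: $s\phi(k)/k\le\phi(s)$, so the first term dominates in both expressions.

Let $k<s$, and let $(a,\lambda)$ satisfy (2). Since $kh\le k\lambda<4s\lambda$, we must have $a\ge\lambda\vee\sqrt\lambda$, and so $k\lambda\ge L+4s\lambda^2a^{-2}e^{-a}$. It follows that $a\ge\lambda\ge L/k$. By the arithmetic-geometric mean inequality, it also follows that $e^a-1\ge ae^{a/2}\ge4\sqrt{sL}/k\ge y$. Hence $a_*\ge\phi(k)/(2k)$. ∎

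### 5.5. Proof of Theorem 3

(i) Fix $t\le M$. Under $H_0$, the vectors $Y_t,W_1,\dots,W_M$ use disjoint sets of observations and are i.i.d. $\mathcal N(0,\Sigma)$. The grid $\mathcal G_t$ is a symmetric function of them. For each $\tau$, define the rank of one of these vectors as the number of vectors whose value of $T_\tau$ is at least its own. At most $q$ vectors have rank at most $q$. By exchangeability,
$$\mathbf P\Big(\min_{\tau\in\mathcal G_t}R_{t,\tau}\le q\Big)\le\frac{Jq}{M+1}=\frac\eta{2K}.$$
A union bound over $t$ proves (i).

(ii) Let $t$ be the largest element of $\mathcal T$ not exceeding $t_0\wedge(n-t_0)\wedge M$. As $M\ge n/8$, the $s$-sparse vector $\mathbf EY_t$ satisfies $\|\mathbf EY_t\|^2\ge r^2/16$. All the $W_j$, except possibly one, are centered.

Put $\rho=\|\Sigma\|_F/\sigma^2\le p$, $\kappa=\|\Sigma\|_{op}/\sigma^2$, $u=\log(32KJ/\eta^2)\lesssim_\eta L$ and $\tau_*=\tau_u(s,\rho,\kappa)$. If $\tau_*<1$, take $\tau=0$. Otherwise, take a power of two $\tau\in[\sigma\tau_*,2\sigma\tau_*]$. This choice is deterministic.

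We first check that $\tau\in\mathcal G_t$ with high probability. Since $\log p\le n$, we have $\tau_*^2\le5n$ for $n\ge n_\eta$. So either $\tau=0$ or $\sigma\le\tau\le\sigma n$, and $\tau\in\mathcal G_t$ whenever $\sigma/n\le A_t\le\sigma n$. At most two of the $M+1$ vectors have non-zero mean. Hence $A_t$ is at most the largest sup-norm of the centered $W_j$, and at least the smallest sup-norm among any three fixed centered $W_j$. It follows that, for $n\ge n_\eta$,
$$\mathbf P(\tau\notin\mathcal G_t)\le2Mpe^{-n^2/2}+3/n\le\eta/8 .$$

Apply Proposition 1 to the data divided by $\sigma$, with threshold $\tau/\sigma$, noting that $T_\tau(y)=\sigma^2T_{\tau/\sigma}(y/\sigma)$. For large $C_\eta$, part (ii) gives $T_\tau(Y_t)>\sigma^2x_*$ with probability at least $1-\eta/4$. Let $N$ count the centered $W_j$ with $T_\tau(W_j)>\sigma^2x_*$. By part (i) and Markov's inequality,
$$\mathbf P(N>q/2)\le2Me^{-u}/q\le\eta/8 .$$
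Finally, $q\ge4$ for $n\ge n_\eta$. With probability at least $1-\eta/2$, we thus have $\tau\in\mathcal G_t$ and $R_{t,\tau}\le2+N\le q$, so $\Psi_3$ rejects $H_0$. ∎

## References

[1] Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* **162** 531–586.

[2] Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* **45** 923–958.

[3] Dwass, M. (1957). Modified randomization tests for nonparametric hypotheses. *Ann. Math. Statist.* **28** 181–187.

[4] Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. *Z. Angew. Math. Mech.* **21** 364–379.

[5] Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated noise. *Ann. Statist.* **38** 1686–1732.

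[6] Kotekal, S. and Gao, C. (2023). Minimax rates for sparse signal detection under correlation. *Inf. Inference* **12**. arXiv:2110.12966.

[7] Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.* **49** 1081–1112.

[8] Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. **1206** 167–241. Springer.

[9] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

[10] Wang, G. and Feng, L. (2023). Computationally efficient and data-adaptive changepoint inference in high dimension. *J. R. Stat. Soc. Ser. B* **85**. arXiv:2205.00709.

[11] Wang, Y., Yang, P. and Tsybakov, A. B. (2024). Minimax estimation of functionals in sparse vector model with correlated observations. arXiv:2407.14778.

[12] Zhang, Y., Wang, R. and Shao, X. (2022). Adaptive inference for change points in high-dimensional data. *J. Amer. Statist. Assoc.* **117**. arXiv:2101.12357.
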